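\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mzn}{\overline{M}_{0,n}}

\begin{document}

\title[Log canonical models with negative weights]{Log canonical models for $\Mzn$ with negative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon proved that the model of $\Mzn$ attached to $K+\sum a_i\psi_i$ is a Hassett space when the $a_i$ form a weight datum. We allow arbitrary rational coefficients. If $a_i>-1/(2n-5)$ for all $i$, we prove that the section ring is finitely generated and describe the model by an explicit polytope. The bound is asymptotically optimal: for every $\epsilon>0$ and all large $n$, finite generation fails for some big divisor with $-(1+\epsilon)/(2n)\le a_i\le 1$. Both results hold in every characteristic.
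\end{abstract}

\maketitle

\section{Introduction}

Let $\Mzn$, $n\ge4$, be the moduli space of pointed stable rational curves over an algebraically closed field $\Bbbk$. Mori's program attaches to a $\QQ$-divisor $D$ the ring and the model
\[
R(D)=\bigoplus_{l\ge0}H^0(\Mzn,lD),\qquad \Mzn(D)=\operatorname{Proj}R(D),
\]
where $l$ is sufficiently divisible. For large $n$ the space $\Mzn$ is not a Mori dream space (\cite{CT,CLTU}), so the first question is whether $R(D)$ is finitely generated.

The best understood models are Hassett's spaces $\overline{M}_{0,a}$ of weighted curves (\cite{Hassett}). They were identified with log canonical models in \cite{Simpson,AS,FS,KM} for symmetric weights, and in \cite{Fed1} in general. Moon obtained all of them from the single family
\[
\Delta_a=K_{\Mzn}+\sum_{i=1}^n a_i\psi_i,\qquad a=(a_1,\dots,a_n)\in\QQ^n.
\]

\begin{theorem}[Moon \cite{Moon}]\label{thm-moon}
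If $0<a_i\le1$ and $\sum a_i>2$, then $\Mzn(\Delta_a)\cong\overline{M}_{0,a}$.
\end{theorem}

He also treated the case $\sum a_i=2$ in \cite{Moon0} and higher genus in \cite{Moon2}, again for weights in $(0,1]$. It is natural to ask whether the program can be carried out for every $a\in\QQ^n$. We show that it cannot, and we determine asymptotically how negative the weights may be.

For $I\subset[n]=\{1,\dots,n\}$ and $b=(b_{ik})\in\RR^{\binom n2}$, write $a_I=\sum_{i\in I}a_i$ and $b(I)=\sum_{\{i,k\}\subset I}b_{ik}$. Set
\[
d_i=(n-4)a_i+a_{[n]}-2,\qquad f_a(I)=(|I|-2)(a_I-1),
\]
and define the polytope
\[
P_a=\Big\{b \;\Big|\; \sum_{k\ne i}b_{ik}=d_i\text{ for all }i,\quad b(I)\ge f_a(I)\text{ for }2\le|I|\le n-2\Big\}.
\]
The monomials $\prod(x_i-x_k)^{lb_{ik}}$, $b\in P_a$, map $M_{0,n}$ to the projective toric variety of $P_a$. Let $Y_a$ be the closure of the image.

\begin{theorem}\label{thm-main}
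Suppose that $a_i>-\frac1{2n-5}$ for all $i$.
\begin{enumerate}
\item The ring $R(\Delta_a)$ is finitely generated. A positive multiple of $\Delta_a$ is effective if and only if $P_a\neq\emptyset$.
\item If $P_a\ne\emptyset$, then $\Mzn(\Delta_a)$ is the normalization of $Y_a$ in the field $\Bbbk(M_{0,n})$. If $\Delta_a$ is big, it is the normalization of $Y_a$.
\end{enumerate}
\end{theorem}

There is no upper bound on the weights and no condition on their sum. Unlike Hassett's spaces, these models need not receive a morphism from $\Mzn$ (Remark \ref{rmk-example}).

\begin{theorem}\label{thm-sharp}
Let $\epsilon>0$. For every sufficiently large $n$ there is $a\in\QQ^n$ with
\[
-\frac{1+\epsilon}{2n}\le a_i\le1,\qquad \sum a_i>2,
\]
such that $\Delta_a$ is big and $R(\Delta_a)$ is not finitely generated.
\end{theorem}

Let $\epsilon_n$ be the supremum of the numbers $t$ such that $R(\Delta_a)$ is finitely generated whenever all $a_i\ge -t$. The two theorems give
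\[
\lim_{n\to\infty} n\,\epsilon_n=\tfrac12 .
\]
We do not determine $\epsilon_n$ for individual $n$.

\medskip

We describe the proofs briefly. The points of $P_a$ are the effective boundary representatives of $\Delta_a$. This dictionary is Fedorchuk's Effective Boundary Lemma (\cite{Fed2}). See \cite{CG} for such polytopes, and \cite{GM} for toric embeddings of $\Mzn$. Fedorchuk proves semiampleness by finding representatives that avoid a given zero-dimensional stratum. Our divisors have base loci, and we prove instead that boundary representatives achieve the least possible vanishing for each monomial valuation at such a stratum. We cut the dual tree into paths, solve a problem about quadratic set functions on each path, and glue the solutions. The constant $1/2$ comes from Lemma \ref{lem-key}.

For Theorem \ref{thm-sharp} we follow Castravet and Tevelev \cite{CT} in reducing to a blown-up toric surface. The new point is that the Cox ring of any such surface can be extracted from an affine chart of a single model $\Mzn(\Delta_a)$.

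Section \ref{sec-prelim} sets up the notation. Sections \ref{sec-main} and \ref{sec-sharp} contain the proofs of the two theorems.

\section{Some Preliminaries}\label{sec-prelim}

\subsection{Boundary representatives and sections}
Let $1_i$ be the function on subsets $S\subset[n]$ which is $1$ if $i\in S$ and $0$ otherwise. A \emph{cut function} is a real linear combination of the functions $[i|k]=(1_i-1_k)^2$. Equivalently, it is a polynomial of degree at most two in the $1_i$ which vanishes at $\emptyset$ and is invariant under $S\mapsto S^c$. For example, $[i|jk]=(1_i-1_j)(1_i-1_k)$ is a cut function. It is $1$ if $S$ separates $i$ from both $j$ and $k$, and $0$ otherwise.

A cut function $\chi$ has \emph{type $a$} if $\chi(\{i\})=1+a_i$ for all $i$. Setting $b_{ik}=\chi(\{i,k\})-2$ identifies such functions with the solutions of $\sum_kb_{ik}=d_i$, and
\begin{equation}\label{eqn-chi}
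\chi(I)-2=b(I)-f_a(I)\qquad\text{for all }I\subset[n].
\end{equation}
We use this identification freely. Thus $P_a$ consists of the cut functions of type $a$ with $\chi(I)\ge2$ for $2\le|I|\le n-2$. This makes sense for real $a$, and the condition is convex in $(a,\chi)$.

Let $D_I=D_{I^c}$ be the boundary divisors. The standard relations $K_{\Mzn}=\sum\psi_i-2\sum D_I$ and $\psi_i+\psi_k=\sum[i|k](I)D_I$ give
\[
\Delta_a\sim B_\chi:=\sum(\chi(I)-2)D_I
\]
for every $\chi$ of type $a$.

Let $x_{ik}$ be the $2\times2$ minors on $(\Bbbk^2)^n$ and put $x^b=\prod_{i<k} x_{ik}^{b_{ik}}$. Let $\ord_I$ be the order of vanishing along the diagonal of $(\PP^1)^n$ where the points of $I$ coincide.

\begin{lemma}\label{lem-sections}
The space $H^0(\Mzn,l\Delta_a)$ is the space of $SL_2$-invariant polynomials $F$ of multidegree $(ld_i)$ such that $\ord_IF\ge lf_a(I)$ for $2\le |I|\le n-2$. If $b$ corresponds to $\chi$ and $lb$ is integral, then $x^{lb}$ is a rational section with divisor $lB_\chi$.
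\end{lemma}

\begin{proof}
Fix such a $b$. To $G\in\Bbbk(M_{0,n})$ attach $F=Gx^{lb}$. Since $\ord_I$ restricts to $\ord_{D_I}$ on $\Bbbk(M_{0,n})$, the coefficient of $D_I$ in $\operatorname{div}G+lB_\chi$ is $\ord_IF-lf_a(I)$. Regularity on $M_{0,n}$ and the conditions with $|I|=2$ say that $F$ is a polynomial.
\end{proof}

\subsection{Quadratic set functions}
Let $L$ be a finite set with real weights $a_i$. For $Q\subset L$, put $a^+_Q=\sum_{i\in Q}\max(a_i,0)$ and
\[
\phi_a(Q)=(|Q|-1)a_Q=\sum_{\{i,k\}\subset Q}(a_i+a_k).
\]
A set function is \emph{affine} if it has the form $Q\mapsto \text{const}+\sum_{i\in Q}u_i$. An \emph{$a$-function} on $L$ is a function $h$ on the subsets of $L$ such that $h+\phi_a$ is affine. In this case $Q\mapsto h(L\setminus Q)$ is also an $a$-function, and
\begin{equation}\label{eqn-exchange}
h(S)+h(T)-h(S\cup T)-h(S\cap T)=\sum_{i\in S\setminus T,\ k\in T\setminus S}(a_i+a_k).
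\end{equation}

\begin{lemma}\label{lem-submodular}
Let $L=L^+\sqcup L^-$, with weights $\ge0$ on $L^+$ and $\le0$ on $L^-$. Let $h$ be an $a$-function, and put $g(J)=\min_{Q\subset L^-}h(J\cup Q)$ for $J\subset L^+$.
\begin{enumerate}
\item The function $g$ is submodular.
\item If $\mu$ is the affine function agreeing with $g$ on a complete flag of subsets of $L^+$, then $h(Q)-\mu(Q\cap L^+)$ is a nonnegative $a$-function.
\end{enumerate}
If the weights on $L^+$ are positive, then $g$ is strictly submodular, and the function in (2) can vanish only if $Q\cap L^+$ belongs to the flag.
\end{lemma}

\begin{proof}
Let $S_1,S_2$ attain $g(J\cup i)$ and $g(J\cup k)$, where $i\ne k$ lie in $L^+\setminus J$. A sign vector $\varepsilon$ on $S_1\triangle S_2$ defines two sets $S_\pm=(S_1\cap S_2)\cup\{\varepsilon=\pm1\}$, and
\[
h(S_+)+h(S_-)=\text{const}-\tfrac12\pi(\varepsilon),\qquad \pi(\varepsilon)=\Big(\sum\varepsilon_j\Big)\Big(\sum\varepsilon_ja_j\Big).
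\]
Start with an $\varepsilon$ giving the pair $S_1,S_2$. It suffices to make $\varepsilon_i=\varepsilon_k$ without decreasing $\pi$. By symmetry, assume that $x=\sum\varepsilon_j\ge0$, $\varepsilon_i=1$ and $\varepsilon_k=-1$. If $x>0$, some $j\in L^-$ has $\varepsilon_j=1$, and exchanging the signs of $j$ and $k$ increases $\pi$ by $2x(a_k-a_j)$. If $x=0$, then $\pi=0$, and the two ways of giving $i,k$ the same sign yield values with average $2(a_i+a_k)$. This proves (1), with strictness for positive weights.

Part (2) is the greedy inequality $\mu\le g$ for submodular functions (\cite{Edmonds}). Finally, the zeros of a nonnegative strictly submodular function form a chain, so in the strict case $g-\mu$ vanishes only on the flag.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Throughout this section, $\alpha=1/(2n-5)$ and all weights are at least $-\alpha$.

A trivalent tree $\Gamma$ with leaves $[n]$ defines a point $x_\Gamma\in\Mzn$. Each edge divides $[n]$ into two \emph{sides}, and the inner edges correspond to the boundary divisors through $x_\Gamma$. Positive rational lengths $\ell_e$ on the inner edges define a monomial valuation $v$ at $x_\Gamma$. We have $v(B_\chi)=\sum\ell_e(\chi(e)-2)$, where $\chi(e)$ is the value of $\chi$ on either side of $e$.

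\begin{proposition}\label{prop-valuation}
For every such $v$ and every nonzero $s\in H^0(\Mzn,l\Delta_a)$ with $l>0$, there is $\chi\in P_a$ with $v(B_\chi)\le v(s)/l$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $P_a=\emptyset$, there are no sections of positive degree. Otherwise choose $l$ such that $lP_a$ is a very ample lattice polytope. Let $\mathfrak b$ be the base ideal of the sections given by its lattice points. It is locally generated by monomials in the equations of the boundary.

Let $s\in H^0(ml\Delta_a)$. By Proposition \ref{prop-valuation}, $v(s)\ge m\,v(\mathfrak b)$ for all $v$. So $s$ lies in the integral closure $\overline{\mathfrak b^m}$ at each $x_\Gamma$. The associated subvarieties of $\overline{\mathfrak b^m}$ are closed boundary strata, and each contains some $x_\Gamma$. Hence $s$ lies in $\overline{\mathfrak b^m}$ everywhere.

Let $X$ be the normalized blow-up of $\mathfrak b$, and let $\varphi:X\to Y_a$ be the induced morphism. We have shown that
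\[
H^0(\Mzn,ml\Delta_a)=H^0(X,\varphi^*\mathcal O(m))\qquad\text{for all }m\ge0 .
\]
So $R(\Delta_a)$ is finitely generated, and its Proj is given by the Stein factorization of $\varphi$. This is the normalization of $Y_a$ in $\Bbbk(M_{0,n})$.

Suppose that $\Delta_a$ is big. For small rational $t>0$, define $a'$ by $1+a_i=(1+t)(1+a'_i)$. Then $a_i'>-\alpha$ and $\Delta_{a'}$ is big, so there is $\chi\in P_{a'}$. The point $(1+t)\chi\in P_a$ satisfies all the inequalities strictly. Hence every cross-ratio is a character of the torus of $P_a$, and $\varphi$ is birational.
\end{proof}

\subsection{Local data}
Fix $\Gamma$. Let $H\subset[n]$ have at least two elements, which we call \emph{anchors}, and let $\Gamma_H$ be the subtree they span. Its $|H|-2$ trivalent vertices, the \emph{branch vertices}, cut it into $2|H|-3$ paths, which we call \emph{chains}.

From each interior vertex of a chain $c$ hangs a subtree of $\Gamma$, whose set of leaves we call a \emph{bunch}. Let $L_c$ be the union of the bunches of $c$. Orient $c$. For an edge $e$ of $c$, let $Q_e\subset L_c$ be the union of the bunches preceding $e$.

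\begin{definition}
A \emph{local datum} for $a\in\RR^n$ consists of a set of anchors and a nonnegative $a$-function $h_c$ on each $L_c$, such that:
\begin{enumerate}
\item each bunch has at most one point of positive weight, and that weight is at most $1$;
\item $h_c(Q_e)\le a_j-1$ if $e$ is the leaf edge of an anchor $j$.
\end{enumerate}
Its \emph{value} on an edge $e$ of a chain $c$ is $\gamma_e=h_c(Q_e)$. On any other edge it is $\gamma_e=-f_a(I)$, where $I$ is the side contained in a bunch.
\end{definition}

\begin{proposition}\label{prop-realize}
Given a local datum for $a$, there is $\chi\in P_a$ such that $\chi(e)-2\le\gamma_e$ for every inner edge $e$ of $\Gamma$.
\end{proposition}

We prove this in Section \ref{sec-glue}.

\begin{proof}[Proof of Proposition \ref{prop-valuation}]
Let $F$ be the polynomial of $s$. Call $I\subset[n]$ \emph{light} if $a_I^+\le1$.

Suppose first that every partition of $[n]$ into two parts has a light part. By \eqref{eqn-chi}, the inequalities of $P_a$ reduce to $b\ge0$. By the first fundamental theorem of invariant theory (\cite{DP}), $F$ is a linear combination of monomials $x^{lb}$ with $b\ge0$. One of them has valuation at most $v(s)$, and we are done.

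We may therefore assume that $a^+_{[n]}>2$ and that no set $[n]\setminus j$ is light.

\smallskip
\emph{Step 1. Concentrating the weights.}
Call an edge \emph{light} if it has a light side, and \emph{heavy} otherwise. For each edge fix a side $C_e$, taking the light side of a light edge and the singleton side of a leaf edge.

Two light sides cannot cover $[n]$, so they are nested or disjoint. Call the maximal ones \emph{tails}. Pruning the light edges leaves a subtree $\Gamma_0$, possibly a single vertex, from which the tails hang. It contains the leaf $j$ exactly when $a_j>1$. If $m\ge2$ tails hang from one vertex, their total positive weight exceeds $m-1$.

At each vertex of $\Gamma_0$, redistribute the positive weight of its tails among their points with $a_j>0$, keeping these weights nonnegative and each tail light. The resulting vectors form a polytope $\Pi$ containing $a$. Let $\tilde a$ be a vertex of $\Pi$. Then each tail has at most one point with $\tilde a_j>0$. Among $m$ tails hanging from one vertex, at least $m-1$ have a point with $\tilde a_j=1$.

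Let $H$ consist of $m-1$ such points for each vertex with $m\ge2$, together with all $j$ such that $a_j>1$. Then $|H|\ge2$ and $\Gamma_0\subset\Gamma_H$. Every bunch lies in a tail, so condition (1) holds for $\tilde a$.

\smallskip
\emph{Step 2. Choosing a monomial.}
Fix $\rho\in H$ and orient all chains towards $\rho$. Let $I_c$ be the set of leaves at or beyond the starting vertex of $c$. Choose anchors $j_c\in I_c$ so that a chain leaving a branch vertex has the same anchor as one of the two chains entering it.

Define a graph on $[n]\setminus\rho$ by joining each $i\in L_c$ to $j_c$, and joining $j_c$ to $j_{c'}$ when $c\ne c'$ enter the same branch vertex. This graph is a tree, and every set $I_c\cup Q$ with $Q\subset L_c$ is connected in it.

Put the point $\rho$ at infinity. Then $F$ is a homogeneous polynomial in the differences $x_i-x_k$ along the edges of this tree. Each of its monomials is a rational section as in Lemma \ref{lem-sections}. Choose one of them, $x^{lb}$, whose cut function $\chi^0$ satisfies $v(B_{\chi^0})\le v(s)/l$. It has the following properties.
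\begin{enumerate}
\item[(a)] $\chi^0(I)\ge2$ if $I=I_c\cup Q$ with $Q\subset L_c$ and $2\le|I|\le n-2$. Indeed, the diagonal of a connected set is a coordinate subspace, so $lb(I)\ge\ord_IF$.
\item[(b)] If $i\notin H$, then $b_{ik}\ge0$ for all $k$, with equality for $k\notin H$. For $k=\rho$ this holds because $x_i$ occurs in only one coordinate and $\deg_{x_i}F\le ld_i$.
\end{enumerate}

\smallskip
\emph{Step 3. A local datum for $\tilde a$.}
Put $\delta=\tilde a-a$ and
\[
\beta(I)=b(I)-f_{\tilde a}(I)=\chi^0(I)-2-(|I|-2)\delta_I .
\]
By (b), $Q\mapsto\beta(I_c\cup Q)$ is an $\tilde a$-function on $L_c$. Apply Lemma \ref{lem-submodular}(2) to it, with $L_c^+=\{j\in L_c\mid a_j>0\}$ and a flag containing all the sets $Q_e\cap L_c^+$. This gives a nonnegative $\tilde a$-function $h_c$. We claim that
\begin{equation}\label{eqn-claim}
\gamma_e\le\beta(C_e)\qquad\text{for every edge }e.
\end{equation}

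Outside $\Gamma_H$ equality holds, by (b). Let $e$ lie in a chain $c$. The difference $\beta(I)-\beta(I^c)=-(n-4)\delta_I$ is unaffected by the points of $L_c^-$. So, whichever side $C_e$ is,
\[
\gamma_e=\beta(C_e)-\min_C\beta(C),
\]
where $C$ runs over the sets differing from $C_e$ only in $L_c^-$. We must show that $\beta(C)\ge0$.

If $e$ is heavy, then $\delta_C=0$. Now (a) applies, unless $C$ or $C^c$ is a singleton $\{j\}$, in which case $\beta(C)=a_j-1>0$. If $e$ is light, then $C$ consists of one anchor with $\tilde a_j=1$ and of non-anchors with $\tilde a_i\le0$. So $f_{\tilde a}(C)\le0\le b(C)$. This proves \eqref{eqn-claim}. Since $\beta(\{j\})=\tilde a_j-1$, it also proves condition (2).

Proposition \ref{prop-realize} now gives $\chi^{\tilde a}\in P_{\tilde a}$ with
\[
v(B_{\chi^{\tilde a}})\le v(s)/l-\sum_e\ell_e(|C_e|-2)(\tilde a-a)_{C_e}.
\]
The sides $C_e$ do not depend on $\tilde a$. Write $a$ as a convex combination of the vertices of $\Pi$, and let $\chi$ be the same combination of the $\chi^{\tilde a}$.
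\end{proof}

\subsection{Realizing local data}\label{sec-glue}
The next lemma says that only a bounded amount of positive weight interacts with the negative weights.

\begin{lemma}\label{lem-key}
Let $h\ge0$ be an $a$-function on a set $L$ of $r\ge1$ points. One can lower the positive weights, keeping them nonnegative, so that the new weights $a'$ satisfy
\[
(a')^+_L\le2\alpha(r-1)
\]
and there is an $a'$-function $h'$ with $0\le h'\le h$.
\end{lemma}

\begin{proof}
Without the displayed bound, the admissible pairs $(a',h')$ form a nonempty compact set. Choose one minimizing $a'_L$ and rename it $(a,h)$. Let $\cT$ be the set of zeros of $h$, let $L^+=\{j\mid a_j>0\}$, and let $L^-=L\setminus L^+$.

Each $j\in L^+$ lies in $S\triangle T$ for some incomparable $S,T\in\cT$. Otherwise, for every $k\neq j$, one of $1_j(1-1_k)$ and $1_k(1-1_j)$ vanishes on $\cT$. Subtracting from $h$ a small multiple of the sum of these functions would lower $a_j$ and keep $h\ge0$.

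\smallskip
\emph{Step 1. Comparing two zeros.}
Write $h(Q)=h(\emptyset)+\sum_{i\in Q}\lambda_i(|Q|)$, where $\lambda_i(M)=u_i-(M-1)a_i$. Let $S\in\cT$ have size $M$, and let $i\in S$ and $k\notin S$. Exchanging $i$ with $k$, removing $i$, and adding $k$ give respectively
\begin{equation}\label{eqn-moves}
\lambda_i(M)\le\lambda_k(M),\qquad \lambda_i(M)\le a_S-a_i,\qquad\lambda_k(M)\ge a_S+a_k .
\end{equation}

Let $S,T\in\cT$ have sizes $M<M'$, and put $X=T\setminus S$ and $Y=S\setminus T$. The first inequality, at $M$ and at $M'$, shows that $a_i\le a_k$ for $i\in Y$ and $k\in X$. If some $i\in Y$ had positive weight, this would give $a_T>a_S$, whereas $a_T+a_i\le\lambda_i(M')<\lambda_i(M)\le a_S-a_i$. So $Y\subset L^-$. By Lemma \ref{lem-submodular}, the sets $S\cap L^+$ with $S\in\cT$ are totally ordered by inclusion, and we have just seen that they grow with $|S|$.

Put $\nu(S)=a_S^+-a_S$. Matching $Y$ with a subset of $X$, we get
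\begin{equation}\label{eqn-nu}
\nu(T)-\nu(S)\le(M'-M)\max_{j\in X}\max(-a_j,0)\le\alpha(M'-M).
\end{equation}
We claim also that
\begin{equation}\label{eqn-nu2}
\nu(T)-\nu(S)\le\lambda_k(M')-\lambda_i(M)\qquad\text{for }i\in S,\ k\notin T.
\end{equation}
If $X$ meets $L^-$, take $j\in X$ of least weight. The right side is at least $\lambda_j(M')-\lambda_j(M)=-(M'-M)a_j$, and \eqref{eqn-nu} applies.

Otherwise the left side is $a_Y\le0$, and $a_T-a_S\ge-a_Y$. If $k\in L^-\setminus S$, then $\lambda_k(M')\ge\lambda_k(M)\ge\lambda_i(M)$. If $i\in L^-\cap T$, then $\lambda_k(M')\ge\lambda_i(M')\ge\lambda_i(M)$. In the remaining case $i,k\in L^+\cup Y$, so $a_i,a_k\ge a_Y$. By \eqref{eqn-moves}, the right side is then at least $a_T-a_S+a_i+a_k\ge a_Y$. This proves \eqref{eqn-nu2}.

\smallskip
\emph{Step 2. Summation.}
Let $\theta^-_M\le\theta^+_M$ be the $M$-th and $(M+1)$-th smallest of the numbers $\lambda_i(M)$. For $S\in\cT$ of size $M$, they are $\max_{i\in S}\lambda_i(M)$ and $\min_{k\notin S}\lambda_k(M)$. In particular $\theta_M^-\le a_S+\alpha$ and $\theta_M^+\ge a_S-\alpha$.

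A \emph{window} is a real interval $[M,M']$, where $M\le M'$ are the sizes of incomparable sets $S,T\in\cT$. Using a point of $S\setminus T$, we obtain
\begin{equation}\label{eqn-window}
\theta^+_{M'}-\theta^-_M\le\alpha(M'-M).
\end{equation}
Let $[p,q]$ be a connected component of the union of the windows. Let $w$ be the total weight of the points of $L^+$ lying in some $S\triangle T$, where $S,T\in\cT$ have sizes in $[p,q]$. The components are disjoint subintervals of $[1,r-1]$ with integral endpoints. So it suffices to prove that $w\le2\alpha(q-p+1)$.

If $p=q$, these points lie in $\Sigma=\{i\mid\lambda_i(p)=\theta_p^-=\theta_p^+\}$. Any two points of $\Sigma$ form the symmetric difference of two zeros of size $p$. By \eqref{eqn-exchange} their weights have sum at most $0$. Hence $w\le\alpha$.

If $p<q$, choose a minimal cover of $[p,q]$ by windows. The overlaps of consecutive windows are pairwise disjoint. Let $o$ be their total length. Choose a zero $S_M$ of each size that occurs, with $S_p\cap L^+$ minimal and $S_q\cap L^+$ maximal. Let $\Omega$ be the sum of $\nu(S_{M'})-\nu(S_M)$ over the overlaps $[M,M']$. By \eqref{eqn-nu2}, each term is at most $\theta^+_{M'}-\theta^-_M$, and this is also true if $M=M'$. Adding \eqref{eqn-window} over the cover and subtracting the overlaps gives
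\[
\theta_q^+-\theta_p^-\le\alpha(q-p+o)-\Omega .
\]
Applying \eqref{eqn-nu} to the intervals complementary to the overlaps gives
\[
\nu(S_q)-\nu(S_p)\le\alpha(q-p-o)+\Omega .
\]
Therefore
\[
w\le a^+_{S_q}-a^+_{S_p}\le\theta_q^+-\theta_p^-+2\alpha+\nu(S_q)-\nu(S_p)\le2\alpha(q-p+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-realize}]
We use descending induction on $|H|$. Put $L=[n]\setminus H$, and fix a planar embedding of $\Gamma$. It orders $H$ cyclically.

\smallskip
\emph{Step 1. Lowering the weights.}
If a chain $c$ starts at a leaf, call that leaf $0_c$. If it starts at a branch vertex, choose anchors $0_c,0'_c$ in the two other directions from that vertex. Define $\infty_c$, and possibly $\infty'_c$, in the same way at the other end. If all four exist, name them so that $0_c,0_c',\infty_c,\infty_c'$ are in cyclic order. Let $\tilde L_c=L_c\cup\{0'_c,\infty'_c\}$, where undefined points are always omitted.

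Extend $h_c$ to $L_c\cup0'_c$, giving $0_c'$ a large temporary weight $A$, by
\[
\tilde h(Q\cup0'_c)=h_c(Q),\qquad \tilde h(Q)=h_c(Q)-h_c(\emptyset)+\sum_{i\in Q}(a_i+A).
\]
This function is nonnegative and vanishes at $\emptyset$. After passing to complements, the same construction adjoins $\infty_c'$. Now apply Lemma \ref{lem-key} on $\tilde L_c$. We obtain weights $a^c$, whose positive parts sum to at most
\[
t_c=2\alpha(|\tilde L_c|-1),
\]
and an $a^c$-function $h'_c\ge0$ with $h'_c(Q\cup0_c')\le h_c(Q)$ for $Q\subset L_c$. Moreover, $h'_c(\emptyset)=0$ if $0'_c$ exists, and $h_c'(\tilde L_c)=0$ if $\infty_c'$ exists. Counting chains and branch vertices gives
\begin{equation}\label{eqn-budget}
\sum_ct_c=2\alpha(n-3)=1-\alpha .
\end{equation}
Let $a'$ be equal to $a^c$ on $L_c$ and to $a$ on $H$. The functions $h'_c(Q\cup0_c')$ form a local datum for $a'$. Denote its values by $\gamma'_e$.

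\smallskip
\emph{Step 2. Realizing the datum for $a'$.}
We use three kinds of cut functions.

First, let $\chi_H=\sum_{j\in H}[j|j^+]$, where $j^+$ is the cyclic successor of $j$. It is at least $2$ on every set separating two anchors, and equals $2$ on the edges of $\Gamma_H$.

Second, define $\xi_c$ on sets $S\not\ni\infty_c$ by
\[
\xi_c(S)=\begin{cases}h'_c(S\cap\tilde L_c),&0_c\in S,\\ -\phi_{a^c}(S\cap\tilde L_c),&0_c\notin S,\end{cases}
\]
and extend it by $\xi_c(S^c)=\xi_c(S)$. It is a cut function, because the two expressions differ by an affine function. On an edge $e$ of $c$ it equals $\gamma'_e$. On the other edges of $\Gamma_H$ it vanishes. Indeed, the side away from $c$ misses $L_c$ and contains at most one of $0_c,0_c',\infty_c,\infty_c'$, and such a point comes from an end of $c$ which is a branch vertex.

Third, let $i\in L_c$ and $k\in L_{c'}$ with $c\ne c'$. Choose a branch vertex between $c$ and $c'$. Choose anchors $j_1,j_2,j_3$ in its three directions, so that the paths to $j_1$ and $j_2$ contain $c$ and $c'$. Put
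\[
\zeta_{ik}=\tfrac12y(y-1),\qquad y=1_{j_1}+1_{j_2}+1_{j_3}-1_i-1_k .
\]
This is a nonnegative cut function (the pentagonal inequality, see \cite{DL}), and it vanishes on the edges of $\Gamma_H$. Let $r_{ik}=\max(0,-a'_i-a'_k)$ for such pairs, and $r_{ik}=0$ for pairs in the same $L_c$.

Now set
\[
\chi=\chi_H+\sum_c\xi_c+\sum_{\{i,k\}}r_{ik}\zeta_{ik}+\sum_c\sum_{i\in L_c}m_i\,[i|0_c\infty_c],
\]
where $m_i=1+a'_i-\sum_kr_{ik}$. Since $|\tilde L_c|-|L_c|\le|H|-2$, for $i\in L_c$ we have
\begin{equation}\label{eqn-mi}
m_i\ge1-\alpha-2\alpha(|L|-|L_c|)=2\alpha(|H|+|L_c|-3)\ge t_c .
\end{equation}
On the edges of $\Gamma_H$ we have $\chi(e)-2=\gamma'_e$. For $S\subset L$,
\[
\chi(S)=|S|+a'_S-\sum_c\phi_{a'}(S\cap L_c)+\sum_{\{i,k\}\subset S}r_{ik}\ \ge\ 2-f_{a'}(S),
\]
with equality if $S$ lies in one $L_c$. Thus $\chi(\{i\})=1+a_i'$ for $i\in L$, and $\chi(e)-2=\gamma_e'$ on the remaining edges too. Also $a'_S\le1$ by \eqref{eqn-budget}, so $\chi(S)\ge2$ if $|S|\ge2$.

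Next, let $S$ separate two anchors. If $S$ separates $0_c$ from $\infty_c$, then $\xi_c(S)\ge0$. Otherwise let $Q\subset\tilde L_c$ be the set of points separated from both. If $Q=\emptyset$, then $\xi_c(S)=0$. If not, \eqref{eqn-mi} gives
\[
\xi_c(S)+\sum_{i\in L_c}m_i[i|0_c\infty_c](S)\ge-t_c(|Q|-1)+t_c|Q\cap L_c| .
\]
The right side is nonnegative unless $0'_c,\infty_c'\in Q$. In that case it is $-t_c$, and $\chi_H(S)\ge4$ by the cyclic order. By \eqref{eqn-budget}, $\chi(S)\ge2$ in all cases.

Finally, $\chi(\{j\})\le1+a_j$ for $j\in H$, by condition (2). To get equality, add a nonnegative multiple of $[j|kk']$, where $k,k'$ are leaves in the two other directions from the vertex adjacent to $j$. This changes no value on an inner edge. So the datum for $a'$ is realized.

\smallskip
\emph{Step 3. Restoring the weights.}
Let $J=\{j\in L\mid a_j>0\}$. Then $a$ lies in the box of vectors $a''$ with $a_j'\le a''_j\le1$ on $J$ and $a''=a'$ elsewhere. Order $L_c$ so that every $Q_e$ is an initial segment. For $j\in J\cap L_c$, the function
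\[
G_j=\sum_{k<j}1_j(1-1_k)+\sum_{k>j}1_k(1-1_j)
\]
is nonnegative and vanishes on initial segments. So the functions
\[
h''_c(Q)=h_c'(Q\cup0_c')+\sum_{j\in J\cap L_c}(a_j''-a_j')G_j(Q)
\]
form a local datum for $a''$. Its values are affine in $a''$, and at $a''=a$ they are at most $\gamma_e$. By convexity, it suffices to realize these data at the vertices of the box.

The vertex $a'$ was treated in Step 2, and it is the only vertex if $H=[n]$. At any other vertex, $a''_j=1$ for some $j\in J$. Let $C\subset L_c$ be the bunch of $j$, and add $j$ to $H$. The chain $c$ splits into two chains $c_1,c_2$, on which we use $h''_c(Q)$ and $h_c''(L_{c_1}\cup C\cup Q)$. On the new chain starting at $j$ we use
\[
-\phi_{a''}(Q)=-f_{a''}(Q\cup j),\qquad Q\subset C\setminus j.
\]
This is nonnegative by condition (1), and it vanishes at $\emptyset$. We obtain a local datum with the same values and more anchors, which is realized by induction.
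\end{proof}

\begin{remark}
For fixed $n$, the polytopes $P_a$ have finitely many normal fans. So only finitely many models occur in Theorem \ref{thm-main}. By Theorem \ref{thm-moon}, they include all of Hassett's spaces.
\end{remark}

\begin{remark}\label{rmk-example}
Let $a=(1,1,1,1,-t,-t)$ with $0<t<1/7$. Let the inner edges of $\Gamma$ have sides $\{1,2\}$, $\{1,2,5\}$ and $\{1,2,5,6\}$. Take $H=\{1,2,3,4\}$. The functions $2t\,1_51_6$ and $2t(1-1_5)(1-1_6)$ give local data with values $(0,0,2t)$ and $(2t,0,0)$. On the other hand, \eqref{eqn-chi} shows that for every $\chi\in P_a$ the coefficients of $D_{\{1,2\}}$ and $D_{\{1,2,5,6\}}$ in $B_\chi$ have sum at least $2t$. So $\mathfrak b$ is not principal at $x_\Gamma$, and the map from $\overline{M}_{0,6}$ to the model is not a morphism.
\end{remark}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

We use the following result of Castravet, Laface, Tevelev and Ugaglia.

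\begin{theorem}[{\cite[Theorem 1.1]{CLTU}}]\label{thm-cltu}
In every characteristic, there is a projective toric surface whose blow-up at the identity of the torus has a non-polyhedral pseudo-effective cone.
\end{theorem}

Let $N\subset\QQ^2$ be finite. A \emph{lower set} is the part of $N$ below a non-vertical line disjoint from $N$. Given lower sets $Q_1,\dots,Q_m$, define the multigraded ring
\[
\cC=\bigoplus_{(c,p,q)\in\ZZ^{m+2}}V_{c,p,q}\;t_1^{c_1}\cdots t_m^{c_m}\sigma^p\tau^q .
\]
Here $V_{c,p,q}$ is the space of Laurent polynomials in $(x_i)_{i\in N}$ which vanish to order at least $-q$ at $(1,\dots,1)$, and whose exponents $u$ satisfy $u_{Q_r}\ge-c_r$ for all $r$ and $u_N\le p$.

\begin{lemma}\label{lem-planar}
For suitable $N$ and $Q_1,\dots,Q_m$, the ring $\cC$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{m_0}$ be the ray generators of a surface as in Theorem \ref{thm-cltu}. Apply $(x,y)\mapsto(kx+y,(k+1)x+y)$ with $k\gg0$. Then $v_r=\pm(p_{r1},p_{r2})$ with $p_{r1},p_{r2}>0$. Choose distinct lines $\ell_r$ whose slopes have these signs.

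On $\ell_r$ choose $p_{r1}$ general points of color $1$ and $p_{r2}$ general points of color $2$. For each color add three general points $z,z^\uparrow,z^\downarrow$. They lie to the left of all colored points, with $z$ leftmost of the three. The point $z^\uparrow$ is higher, and $z^\downarrow$ is lower, than $z$ and all colored points.

Call all these points \emph{sites}. Let $N$ consist of the points $s^\pm=s\pm(\varepsilon,0)$, where $s$ is a site and $\varepsilon>0$ is small. Let $Q_1,\dots,Q_{m_0}$ be cut out by the lines $\ell_r$. Take the following further lower sets:
\begin{enumerate}
\item the sets to the left and to the right of each vertical gap between sites, which are cut out by steep lines;
\item for each color, the sets cut out by the lines joining $z^\uparrow$ or $z^\downarrow$ to $z$ or to a point of that color.
\end{enumerate}

Let $\Lambda=\{u\in\ZZ^N\mid u_N\le0,\ u_{Q_r}\ge0\text{ for }r>m_0\}$. The sets (1) force $u_{s^+}=-u_{s^-}=:U_s$. A line of type (2), or a line $\ell_r$, then has $u_Q=\pm\sum U_s$, where the sum is over the sites on the line and the sign is that of its slope. So the sets (2) impose exactly the inequalities
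\[
U_z\ge-U_{z^\uparrow}\ge U_s\ge-U_{z^\downarrow}\ge U_z
\]
for every $s$ of the given color. Thus $\Lambda$ is a saturated sublattice, identified with $\ZZ^2$ by the common values of $U$ on the two colors. For $r\le m_0$, the form $u\mapsto u_{Q_r}$ on $\Lambda$ is $v_r$.

The part of $\cC$ with $p=0$ and $c_r=0$ for $r>m_0$ is therefore
\[
\bigoplus H^0\Big(\sum_{r\le m_0} c_rD_r+qE\Big),
\]
where $D_r$ are the toric divisors and $E$ is the exceptional curve of the blown-up surface. This is the ring of invariants of a torus acting on $\cC$. If $\cC$ were finitely generated, it would be too, and the effective cone would be polyhedral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Fix a rational number $\delta$ with $0<10\delta<\min(\epsilon,1)$. Take $N$ as in Lemma \ref{lem-planar}, with points $(\xi_i,\eta_i)$, and write $Q_r=\{i\mid\eta_i+M_r\xi_i<\kappa_r\}$.

After perturbing and reordering the lines, shearing and translating, we have $0<M_1<\dots<M_m$ and $\xi_i,\eta_i>0$, with all data rational. Replace $\xi$ by $1+8\delta+\xi/C$ with $C\gg0$, and then multiply $\eta$ by a large divisible integer. Now the $M_r$ are integers, $0<\kappa_1<\dots<\kappa_m$, and
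\begin{equation}\label{eqn-margin}
1+8\delta<\xi_i<1+10\delta,\qquad|\eta_i+M_r\xi_i-\kappa_r|>4|N| .
\end{equation}
These data stay fixed as $n\to\infty$.

\smallskip
\emph{Step 1. The weights.}
Label the marked points by $\{0,1,\infty\}\sqcup L$, where
\[
L=N\sqcup W\sqcup\{y_1,y_\infty\}\sqcup Z .
\]
Here $W$ has a flag $W_1\subset\dots\subset W_m=W$ with $|W_r|=M_r$, and $Z$ consists of all remaining points. Give $W$ positive rational weights with $a_{W_r}=\kappa_r/(2n)$, and set
\begin{gather*}
a_0=a_1=a_\infty=1,\qquad a_{y_1}=a_{y_\infty}=\delta,\\
a_i=-\frac{\xi_i}{2n}\quad(i\in N),\qquad a_z=-\frac{1-6\delta}{2n}\quad(z\in Z).
\end{gather*}
Then $a_L^+\to2\delta$ and $a_L\to5\delta-\frac12$, so the required bounds hold for large $n$. Moreover,
\[
d_i\to\tfrac12+5\delta-\tfrac12\xi_i\in(0,\delta)\quad(i\in N),\qquad d_z\to8\delta\quad(z\in Z),
\]
while $d_w\ge\frac12+5\delta+o(1)$ for $w\in W$, and $d_{y_1},d_{y_\infty}\to\infty$.

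\smallskip
\emph{Step 2. A boundary representative.}
Put $b_{kk'}=0$ for $k,k'\in L$. We will choose $b_{k0},b_{k1},b_{k\infty}$ with sum $d_k$ for each $k\in L$. The degree equations then determine $b_{01},b_{0\infty},b_{1\infty}$, and so a representative $B$ of $\Delta_a$.

Each boundary divisor is of the form $D_Q$ or $D_{j\cup Q}$, with $Q\subset L$ and $j\in\{0,1,\infty\}$. The coefficient of $D_Q$ in $B$ is $-f_a(Q)$, which is zero for $|Q|=2$ and positive otherwise. The coefficient of $D_{j\cup Q}$ is
\[
h_j(Q)=\sum_{k\in Q}b_{kj}-\phi_a(Q).
\]
Adding a point $k$ to $Q$ changes $h_j$ by
\begin{equation}\label{eqn-increment}
b_{kj}-\sum_{k'\in Q}(a_k+a_{k'}).
\end{equation}

For $i\in N$ put $b_{i0}=\eta_i/(2n)$, $b_{i1}=0$ and $b_{i\infty}=d_i-b_{i0}$. Then each $h_j$ is positive on the nonempty subsets of $N$, except that $h_1(\{i\})=0$.

Let $j=1$ or $\infty$. If $y_j\in Q\subset N\cup y_j$ and $k\in N$, then \eqref{eqn-increment} is $b_{kj}-\delta+o(1)<0$. Define $b_{y_jj}$ by $h_j(N\cup y_j)=0$. It is bounded, and $h_j$ is positive on all other such $Q$.

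Let $j=0$. If $W_r\subset Q\subset W_r\cup N$ and $k\in N$, then $2n$ times \eqref{eqn-increment} is within $4|N|$ of $\eta_k+M_r\xi_k-\kappa_r$. By \eqref{eqn-margin}, $W_r\cup Q_r$ is the unique minimizer of $h_0$ among these sets. Apply Lemma \ref{lem-submodular}(2) on $N\cup W$, with positive part $W$, and average over the complete flags refining $(W_r)$. This gives values $b_{w0}=O(1/n)$ for which $h_0\ge0$ on the subsets of $N\cup W$, with zeros exactly $\emptyset$ and the sets $W_r\cup Q_r$.

For $k\in W\cup\{y_1,y_\infty\}$, divide the rest of $d_k$ equally between the two unassigned $b_{kj}$. For $z\in Z$, put $b_{zj}=d_z/3$. These entries create no new zeros or negative values when $n$ is large. Indeed, for $k\in Z$ the increment \eqref{eqn-increment} is at least $d_k/3-a_L^+>0$. If $Q\cap Z=\emptyset$, the increment at a newly assigned entry is at least $\frac14-2\delta+o(1)>0$ for $k\in W$, and tends to infinity for $k=y_1,y_\infty$.

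So $B$ is effective. Apart from the $D_{\{k,k'\}}$ with $k,k'\in L$, the boundary divisors missing from $B$ are the $D_I$ with $I$ in the list
\begin{equation}\label{eqn-tight}
0\cup W_r\cup Q_r,\qquad \{1,i\}\ \ (i\in N),\qquad \{1,y_1\}\cup N,\qquad\{\infty,y_\infty\}\cup N .
\end{equation}

To see that $\Delta_a$ is big, pick $w\in W_1$. Slightly increase $b_{w0}$, $b_{y_11}$ and $b_{y_\infty\infty}$, at the expense of the other entries of these points. Then move a much smaller amount from $b_{i0}$ to $b_{i1}$ for each $i\in N$. The new representative is effective and contains every $D_{j\cup Q}$. So it contains a positive multiple of the pull-back of an ample divisor under the birational morphism $\Mzn\to(\PP^1)^L$.

\smallskip
\emph{Step 3. The affine chart.}
Suppose that $R(\Delta_a)$ is finitely generated. Then so is $\mathcal S=\bigcup_lH^0(\Mzn,lB)$, the degree zero part of its localization at the section defined by $B$. Put the points $0,1,\infty$ at their standard positions. By Step 2, $\mathcal S$ consists of the elements of
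\[
A=\Bbbk[x_k,\ x_k^{-1},\ (x_k-1)^{-1}\mid k\in L]
\]
with $\ord_I\ge0$ for all $I$ in \eqref{eqn-tight}.

Choose $w_r\in W_r\setminus W_{r-1}$, where $W_0=\emptyset$. Let $A'\subset A$ be the subring involving only the variables indexed by $N$, $y_1$, $y_\infty$ and the $w_r$. Define a retraction $A\to A'$ by sending $x_w$ to $x_{w_r}$ for $w\in W_r\setminus W_{r-1}$, and $x_z$ to a constant different from $0,1$ for $z\in Z$. It does not decrease any of the orders in \eqref{eqn-tight}. So $\mathcal S\cap A'$ is a quotient of $\mathcal S$, and is finitely generated.

Change coordinates by
\[
x_{w_r}=t_rt_{r+1}\cdots t_m,\qquad x_{y_\infty}=1/\sigma,\qquad x_{y_1}=1+\tau,
\]
and put $\Theta=(1-\sigma)(1+\tau)\prod_r(1-t_r\cdots t_m)$. The conditions for $I=\{1,i\}$ say that an element of $A'$ is a Laurent polynomial in $x_i,t_r,\sigma,\tau$ divided by a power of $\Theta$. The other three kinds of orders are zero on $\Theta$. They are the monomial valuations giving weight one, respectively, to
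\begin{itemize}
\item $t_r$ and the $x_i$ with $i\in Q_r$;
\item $\tau$ and the $x_i-1$ with $i\in N$;
\item $\sigma$ and the $x_i^{-1}$ with $i\in N$.
\end{itemize}
Hence $\mathcal S\cap A'=\cC[\Theta^{-1}]$.

So there is a finitely generated multigraded subalgebra $\cC'\subset\cC$, containing the $t_r$, $\sigma$ and $\tau$, with $\cC'[\Theta^{-1}]=\cC[\Theta^{-1}]$. If $G\in\cC$ is homogeneous, then $\Theta^kG\in\cC'$ for some $k$. Since $\Theta$ has constant term $1$, the element $G$ is a homogeneous component of $\Theta^kG$, and so $G\in\cC'$. Thus $\cC=\cC'$, contradicting Lemma \ref{lem-planar}.
\end{proof}

\end{document}
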